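\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\CC}[1]{\check{\mathbf C}^{(#1)|b}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\core}{\Theta_{\mathrm{core}}}

\title{First-Exit Times of Truncated Heavy-Tailed Dynamical Systems\\ at Every Truncation Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

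\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the first exit from an attraction field $I$ of the recursion
$X_n=X_{n-1}+\varphi_b\big(\eta a(X_{n-1})+\eta\sigma(X_{n-1})Z_n\big)$, where $\varphi_b$ truncates at level $b$ and the noise is regularly varying with index $\alpha>1$. Wang and Rhee showed that the exit time is asymptotically exponential and of order $\eta^{-1-J(\alpha-1)}$, where $J$ is the number of jumps needed to leave $I$. Their regularity conditions exclude every threshold at which $J$ changes. For elliptic noise with a density component, we prove the exponential law, the asymptotic independence of the exit location, and the convergence of all moments, for every $b$ and every $I$. Without ellipticity this statement is false. For hyperbolic systems we then find the sharp asymptotics of the exit time and location at the excluded thresholds. The exponent there is
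$1+J(\alpha-1)+\min\{\kappa(1-1/(\alpha\wedge2)),\,\alpha-1\}$,
where $\kappa$ is a geometric index. In dimension one, and for analytic data in any dimension, the resulting Eyring--Kramers formulas cover all $b>0$.
\end{abstract}

\tableofcontents

\section{Introduction}

The exit problem asks when and where a small random perturbation carries a dynamical system out of an attraction field. For light-tailed perturbations the answer has two parts. Under weak assumptions, the exit time divided by its mean is asymptotically exponential \cite{CGOV,Day}. The order of the mean is given by Freidlin--Wentzell theory \cite{FW}, and under non-degeneracy assumptions its prefactor is given by the Eyring--Kramers formula \cite{BEGK}. For regularly varying perturbations, the exit is caused by one large jump and takes polynomial time \cite{IP,Pav,HP}.

If the increments are truncated, as they are by gradient clipping in stochastic gradient descent, one jump may no longer suffice. Let $Z,Z_1,Z_2,\dots$ be i.i.d.\ regularly varying vectors in $\R^d$ with index $\alpha>1$, and consider the chain in $\R^m$
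\begin{equation}\label{eq:chain}
X_n=X_{n-1}+\varphi_b\big(\eta a(X_{n-1})+\eta\sigma(X_{n-1})Z_n\big),\qquad \tau=\min\{n\ge0:X_n\notin I\}.
\end{equation}
Here $\varphi_b$ is the projection onto the ball of radius $b$, and $I$ is attracted to the origin by the flow of $a$. Put $\lambda=\eta^{-1}\P(|Z|>1/\eta)$. Building on \cite{RBZ,WOR,WRld}, Wang and Rhee \cite[Theorem 3.1]{WR} proved that
\begin{equation}\label{eq:WR}
\big(C^I_b\,\eta\lambda^{J}\tau,\ X_\tau\big)\Rightarrow(E,Y)\qquad\text{as }\eta\downarrow0.
\end{equation}
The variable $E$ is standard exponential and independent of $Y$, the integer $J$ is the number of jumps needed to leave $I$, and $C^I_b$ is the mass that an explicit measure $\CC{J}$ gives to $I^c$. This limit underlies their analysis of global dynamics in \cite{WRglobal}.

The limit \eqref{eq:WR} is proved under three regularity conditions: the set reachable with $J-1$ jumps is bounded away from $I^c$, $\CC{J}(\partial I)=0$, and $C^I_b>0$. One of them fails at each of the thresholds $b_1>b_2>\cdots$ at which $J$ changes. Thus \eqref{eq:WR} exhibits a hierarchy of phase transitions, but gives neither the law nor the order of $\tau$ at the transitions themselves. The contributions of this paper are as follows.

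\begin{itemize}
\item \textbf{The exponential law needs none of the three conditions.} If $\sigma$ has full rank and the tail of $Z$ has a density component, then $\tau/\E\tau$ is asymptotically exponential and independent of $X_\tau$, and all its moments converge. This holds for every $b$ and every $I$, with Lipschitz coefficients and no assumption on $\partial I$ (Theorem~\ref{thm:law}).

\item \textbf{Sharp asymptotics at the transitions.} For hyperbolic systems we determine $\E\tau$ up to a factor $1+o(1)$, together with the law of $X_\tau$ (Theorem~\ref{thm:rate}). The drift need not be contractive, and $\partial I$ may be a separatrix. In dimension one, where no density is needed, and for analytic data in any dimension, this covers every $b>0$ (Corollary~\ref{cor:all}).

\item \textbf{Some assumption on the noise is necessary.} Under the standing assumptions of \cite{WR} alone, the exponential law can fail at a transition. In dimension two, the exponent at a transition is not determined by the tail and the spectral measure of $Z$ (Proposition~\ref{prop:counter}).
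\end{itemize}

We now describe the mechanism. At $b=b_J$, the best configurations of $J$ jumps just touch $\partial I$. Let $V(\delta)\approx\delta^\kappa$ be the mass of the configurations that fall short by at most $\delta$. The remaining noise has to make up this deficit. It can do so by an ordinary fluctuation, of size $s\approx\eta^{1-1/(\alpha\wedge2)}$, at a total cost $\lambda^JV(s)$. It can also do so by one more macroscopic jump, at a total cost $\lambda^{J+1}$. Hence
\begin{equation}\label{eq:exponent}
\lim_{\eta\downarrow0}\frac{\log\E\tau}{\log(1/\eta)}
=1+J(\alpha-1)+\min\Big\{\kappa\Big(1-\frac1{\alpha\wedge2}\Big),\ \alpha-1\Big\}.
\end{equation}
When $\kappa=\alpha$, jumps of all intermediate sizes contribute, and a third term appears. For a contractive drift and a non-degenerate contact, $\kappa=J(m+1)/2-1$ (Corollary~\ref{cor:contractive}). The critical exponent therefore depends on the dimension, and it can lie strictly between those of the two neighboring phases. In that case the exit is not explained by big jumps alone.

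Similar competitions are known for random walks and queues. The closest precedent is due to Chakrabarty \cite{Chak}, who studied the probability that a sum of truncated heavy-tailed variables exceeds $k$ times the truncation level. He found one regime with $k$ jumps and a fluctuation, in which the constant is a moment of the limit law, and another with $k+1$ jumps. Chong and Borovkov \cite{CB} treat clipped sums near multiples of the clipping level, and Blanchet and Murthy \cite{BM} treat a two-server queue with integer load. These works do not concern exit problems.

Our proof of the exponential law follows the classical principle that fast loss of memory makes a hitting time exponential \cite{Aldous,CGOV,FMNS}. What is specific here is that jumps of small macroscopic size erase the memory in $o(1/(\eta\lambda))$ steps, which is faster than any exit. Our proof of the sharp asymptotics uses the regeneration idea behind the asymptotic atoms of \cite{WR}, on a time horizon that grows as $\eta\downarrow0$. The large deviations of \cite{WRld} do not resolve the scale $s$, so we replace them by an expansion over clusters of big steps and a linearization along the optimal paths.

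Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:main} states the results. Sections~\ref{sec:pf-framework}--\ref{sec:pf-cor} contain the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and Assumptions}

Throughout, $b\in(0,\infty)$ is fixed and limits are taken as $\eta\downarrow0$. We write $\P_x$ for the law of \eqref{eq:chain} started at $x$, $\bar B_r$ for the closed ball of radius $r$ about the origin, and $\mu(f)=\int f\,d\mu$. The letters $c,C$ denote positive constants that do not depend on $\eta$. The flow of $a$ is $y_t(x)$, and $\rho(x)=\dist(x,I^c)-\dist(x,I)$ is the signed distance to the boundary.

\begin{assumption}[Regularly Varying Noise]\label{as:noise}
$\E Z=0$, and $H(r)=\P(|Z|>r)$ is regularly varying with index $-\alpha<-1$. As $r\to\infty$, $\P(Z/r\in\cdot)/H(r)$ converges vaguely on $\R^d\setminus\{0\}$ to the measure $\nu$ with polar form $\alpha t^{-\alpha-1}dt\,\mathbf S(de)$, where $\mathbf S$ is a probability measure on the unit sphere.
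\end{assumption}

\begin{assumption}[Lipschitz Continuity]\label{as:lip}
The maps $a:\R^m\to\R^m$ and $\sigma:\R^m\to\R^{m\times d}$ are Lipschitz.
\end{assumption}

\begin{assumption}[Attraction]\label{as:attr}
The set $I$ is open and bounded, and $0\in I$ is a Lyapunov stable zero of $a$. For every $x\in I$, the orbit $y_t(x)$, $t\ge0$, stays in $I$ and tends to $0$.
\end{assumption}

These are the standing assumptions of \cite{WR}, except that Lyapunov stability replaces the stronger requirement $a(x)\cdot x<0$ near $0$. We add the following.

\begin{assumption}[Ellipticity]\label{as:ell}
The matrix $\sigma(x)$ has rank $m$ for every $x\in\bar I$.
\end{assumption}

The two main theorems use one of the following conditions on $Z$ each.
\begin{enumerate}
\item[(N1)] Outside some ball, the law of $Z$ dominates $cH(|z|)|z|^{-d}dz$ for some $c>0$.
\item[(N2)] $\mathbf S$ has full support. If $m\ge2$, then outside some ball $Z$ has a density which equals $(1+o(1))H(|z|)|z|^{-d}\psi(z/|z|)$ as $|z|\to\infty$, with $\psi$ continuous and positive.
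\end{enumerate}
Both hold for multivariate Student laws and isotropic stable laws with $\alpha>1$.

The pair $(\tau,X_\tau)$ does not depend on the coefficients outside $I$. We therefore cut off $a$ smoothly far from $I$, and for $x\notin\bar I$ we redefine $\sigma(x)$ as its value at a measurably chosen nearest point of $\bar I$. Then $a$ and $\sigma$ are bounded, and $\sigma$ is continuous at every point of $\bar I$. No further regularity of $\sigma$ is used.

\subsection{Scales of the Noise}

Let $h(\delta)=\eta^{-1}H(\delta/\eta)$ and $\lambda=h(1)$. Define the fluctuation scale $s=s(\eta)$ by
\[
\E\big[(\eta|Z|/s)^2\wedge1\big]=\eta.
\]
We use Karamata's theorem and Potter's bounds \cite[Sections 1.5--1.6]{BGT} freely. They give
\begin{gather}
\lambda=\eta^{\alpha-1+o(1)},\qquad s=\eta^{1-1/(\alpha\wedge2)+o(1)},\qquad h(s)\to(1-\alpha/2)_+,\label{eq:scales}\\
\E\big[\eta|Z|;\,\eta|Z|>cs\big]\le C\eta s,\qquad \E\big[(\eta|Z|)^2\wedge y^2\big]\le C\eta sy\quad(y\ge s).\label{eq:moments}
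\end{gather}
By the functional central limit theorem \cite[Chapter VII]{JS}, the process $(\eta/s)\sum_{n\le t/\eta}Z_n$ converges in the $J_1$ topology to a centered L\'evy process $\mathbf L$. If $\alpha<2$, then $\mathbf L$ is stable with L\'evy measure $(1-\alpha/2)\nu$. If $\alpha\ge2$, it is a Brownian motion, with covariance $\E ZZ^\top/\E|Z|^2$ if $\E|Z|^2<\infty$ and $\int ee^\top\mathbf S(de)$ otherwise. We take $\mathbf L$ to be two-sided.

\subsection{Jump Configurations and Critical Thresholds}

A configuration $\theta=(u_1,\dots,u_k;g_1,\dots,g_{k-1})\in\Theta_k=\bar B_b^k\times[0,\infty)^{k-1}$ consists of $k$ jumps and the time gaps between them. Put
\[
x_1=0,\qquad x_{i+1}=y_{g_i}(x_i+u_i),\qquad z(\theta)=x_k+u_k.
\]
The path $\xi=\xi^\theta:\R\to\R^m$ rests at the origin until the first jump, makes the jumps $u_i$ separated by the gaps $g_i$, and otherwise follows the flow. Its last jump occurs at time $0$, so $\xi_0=z(\theta)$. Let
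\[
J=\min\{k\ge1:z(\Theta_k)\not\subset I\}.
\]
This is finite because $z(\Theta_k)\supset\bar B_{kb}$.

In the rest of this section, let Assumptions~\ref{as:noise}--\ref{as:ell} and (N2) hold. The image of $\nu$ under $w\mapsto\sigma(x)w$ has a density $q(x,u)$ on $\R^m\setminus\{0\}$. For $m=1$ we have $q(x,\pm1)=\alpha\int(\pm\sigma(x)e)_+^\alpha\mathbf S(de)$, and for $m\ge2$ one integrates the density of $\nu$ over the fibers of $\sigma(x)$. The function $q$ is positive, continuous for $x\in\bar I$, and homogeneous of degree $-m-\alpha$ in $u$. The truncation $\varphi_b$ therefore maps $q(x,u)du$ to $q(x,u)\mathfrak m(du)$, where
\[
\mathfrak m=\text{Lebesgue measure on }\bar B_b\ +\ \frac b\alpha\cdot\text{surface measure on }\partial\bar B_b.
\]
For $m=1$, surface measure is counting measure. Let $d\theta$ be the product of $\mathfrak m^k$ and Lebesgue measure on the gaps, and set
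\[
\Lambda(\theta)=\prod_{i=1}^kq(x_i,u_i),\qquad \mu_k(d\theta)=\Lambda(\theta)\,d\theta,\qquad \CC{k}=\mu_k\circ z^{-1}.
\]
These are the measures $\CC{k}$ of \cite{WR}. On $\Theta_J$ we define the deficit and its distribution function by
\[
\Delta(\theta)=\dist(z(\theta),I^c),\qquad V(\delta)=\mu_J(\Delta\le\delta).
\]
We will see in Section~\ref{sec:clusters} that $V(\delta_0)<\infty$ for all small $\delta_0>0$. We fix such a $\delta_0$.

\begin{lemma}\label{lem:thresholds}
Suppose that $I$ is the interior of $\bar I$ and that $\partial I$ is Lebesgue null.
\begin{enumerate}[(a)]
\item There are $\infty=b_0>b_1>b_2>\cdots\to0$ such that $J=k$ if and only if $b_k\le b<b_{k-1}$.
\item If $b>b_J$, then $\CC{J}(\R^m\setminus\bar I)>0$. If $b=b_J$, then $z(\Theta_J)\subset\bar I$ and $\CC{J+1}(\R^m\setminus\bar I)>0$.
\item $\CC{k}(\partial I)=0$ if $k=J\ge2$, and also if $k=J+1$ and $V(0)=0$.
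\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:geometry}. We call the $b_k$ the \emph{critical thresholds}. The index $\mathcal J^I_b$ of \cite{WR} is defined like $J$ but with strictly positive gaps, so it equals $J$ at non-critical $b$. At $b=b_k$ there are two possibilities. Either $\mathcal J^I_b>k$, and the separation condition of \cite{WR} fails, or $\mathcal J^I_b=k$, and $C^I_b=\CC{k}(\partial I)$. In neither case does \eqref{eq:WR} apply.

\section{Main Results}\label{sec:main}

Section~\ref{sec:meta} contains the limit theorems. Section~\ref{sec:examples} gives an explicit example and two counterexamples.

\subsection{Metastability Analysis}\label{sec:meta}

\subsubsection{First Exit Times and Locations}

\begin{theorem}[Exponential Law at Every Threshold]\label{thm:law}
Let Assumptions~\ref{as:noise}--\ref{as:ell} and {\rm(N1)} hold, and let $b>0$ be arbitrary. Then, uniformly for $x$ in compact subsets of $I$,
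\[
\sup_{t\ge0}\ \sup_{B\text{ Borel}}\Big|\P_x\big(\tau>t\,\E_0\tau,\ X_\tau\in B\big)-e^{-t}\,\P_0(X_\tau\in B)\Big|\to0,
\]
and $\E_x\tau^k/(\E_0\tau)^k\to k!$ for every integer $k\ge1$.
\end{theorem}

To compute $\E_0\tau$ at a critical threshold we need non-degeneracy, as in the classical Eyring--Kramers formula.

\begin{assumption}[Hyperbolicity]\label{as:hyp}
The drift $a$ is $C^1$, all eigenvalues of $Da(0)$ have negative real part, and for some $c_1\in(0,1]$,
\begin{equation}\label{eq:repel}
\rho(y_t(x))\ge c_1\min\{1,e^{c_1t}\rho(x)\}\qquad\text{for all }x\in I,\ t\ge0.
\end{equation}
\end{assumption}

For example, \eqref{eq:repel} holds if $I$ is a $C^2$ domain and $a\cdot\nabla\rho\ge c\rho$ in $I$ near $\partial I$. This includes both transversal boundaries and repelling separatrices.

\begin{definition}
A point $z\in\partial I$ is \emph{regular} if, near $z$, the set $I$ is one side of a $C^1$ hypersurface, and one of the following holds.
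\begin{enumerate}[(i)]
\item $y_t(z)\in I$ for all $t>0$. We then put $t_*=0$.
\item For each $t>0$ there is a neighborhood $O$ of $z$ such that $y_u(x)\notin I$ for all $x\in O\setminus I$ and $u\in[0,t]$. We then put $t_*=\infty$.
\end{enumerate}
\end{definition}

Alternative (ii) is automatic when $I$ is the whole basin of attraction. If $m=1$, then Assumption~\ref{as:hyp} holds and both endpoints are regular as soon as $a\in C^1$, $a'(0)<0$, and each endpoint satisfies $a\ne0$ or $a'>0$.

Let $\theta\in\Theta_J$ be such that $z(\theta)$ is a regular boundary point, with outer unit normal $\mathsf n$. Along $\xi=\xi^\theta$ define
\[
\dot p_t=-Da(\xi_t)^\top p_t,\quad p_0=\mathsf n,\qquad\qquad \ell_t=\int_{-\infty}^tp_u\cdot\sigma(\xi_u)\,d\mathbf L_u.
\]
The function $p$ decays exponentially on $(-\infty,t_*]$; see \eqref{eq:pdecay}. The variable $s\ell_t$ is the part of the deficit that the fluctuations have made up by time $t$. For $v\ge0$ let $\varsigma_v=\inf\{t\ge0:t\le t_*,\ \ell_t>v\}$, and define two measures on $\partial I$ by
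\[
\mathbf F_{\theta,v}(f)=\E\big[f(\xi_{\varsigma_v});\,\varsigma_v<\infty\big],\qquad
\mathbf R_\theta(f)=\int_{-\infty}^{t_*}f(\xi_{t\vee0})\int\big(p_t\cdot\sigma(\xi_t)e\big)_+^\alpha\,\mathbf S(de)\,dt.
\]

The next condition concerns only the measure $\mu_J$. It is verified in Corollaries~\ref{cor:all} and \ref{cor:contractive}.

\begin{condition}\label{cond:V}
As $\delta\downarrow0$, the function $V$ is regularly varying with some index $\kappa>0$, and $\mu_J(\,\cdot\mid\Delta\le\delta)$ converges weakly to a probability measure $\varpi$. If $\kappa=\alpha$, then $\int_0^{\delta_0}\delta^{-\alpha}dV(\delta)=\infty$.
\end{condition}

Under Condition~\ref{cond:V} we put
\[
\mathbf F=\int\varpi(d\theta)\int_0^\infty\kappa v^{\kappa-1}\,\mathbf F_{\theta,v}\,dv,\qquad
\mathbf R=\int\mathbf R_\theta\,\varpi(d\theta),\qquad
Q=\int_{(s,\delta_0]}h\,dV.
\]
The total mass of $\mathbf F$ is $\int\E\big[(\sup_{0\le t\le t_*}\ell_t)_+^\kappa\big]\varpi(d\theta)$.

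\begin{theorem}[Sharp Asymptotics]\label{thm:rate}
Let Assumptions~\ref{as:noise}--\ref{as:ell} and {\rm(N2)} hold. Suppose that $I$ is the interior of $\bar I$ and that $\partial I$ is Lebesgue null. Define a measure $\mathbf M_\eta$ according to the following three cases.
\begin{enumerate}[(i)]
\item If $V(0)>0$ and $\CC{J}(\partial I)=0$, let $\mathbf M_\eta=\eta\lambda^J\,\CC{J}|_{I^c}$.
\item If $\CC{J}(\partial I)>0$, which forces $J=1$, suppose that Assumption~\ref{as:hyp} holds and that $\CC{1}$-almost every point of $\partial I$ is regular. Let
\[
\mathbf M_\eta=\eta\lambda\Big[\CC{1}|_{\R^m\setminus\bar I}+\int_{\{z(\theta)\in\partial I\}}\mathbf F_{\theta,0}\,\mu_1(d\theta)\Big].
\]
\item If $V(0)=0$, which forces $b=b_J$, suppose that Assumption~\ref{as:hyp} and Condition~\ref{cond:V} hold and that all points of $z(\Theta_J)\cap\partial I$ are regular. Let
\[
\mathbf M_\eta=\eta\lambda^J\Big[\one_{\{\kappa<\alpha\text{ or }\alpha\ge2\}}V(s)\,\mathbf F+\one_{\{\kappa=\alpha\}}Q\,\mathbf R+\one_{\{\kappa>\alpha\}}\lambda\,\CC{J+1}|_{I^c}\Big].
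\]
\end{enumerate}
In each case the total mass $\gamma=\mathbf M_\eta(1)$ is positive and finite for small $\eta$. For all $t\ge0$, all bounded continuous $f$ and all integers $k\ge1$,
\[
\E_x\big[f(X_\tau);\,\gamma\tau>t\big]-e^{-t}\,\mathbf M_\eta(f)/\gamma\to0,\qquad \E_x(\gamma\tau)^k\to k!,
\]
uniformly for $x$ in compact subsets of $I$. In particular, $\E_x\tau\sim1/\gamma$.
\end{theorem}

Apart from the moments and the weaker stability assumption, case (i) is the theorem of \cite{WR}. By Lemma~\ref{lem:thresholds}, it contains every non-critical $b<b_1$, and case (iii) contains every $b_k$ with $k\ge2$.

\begin{corollary}[All Thresholds]\label{cor:all}
Let Assumptions~\ref{as:noise}--\ref{as:hyp} and {\rm(N2)} hold, and let every point of $\partial I$ be regular. Suppose either that $m=1$, or that $a$ is real analytic on $I$ and $I$ is subanalytic (for instance, has an analytic boundary). Then Theorem~\ref{thm:rate} applies to every $b>0$. The exponent is given by \eqref{eq:exponent}, with $\kappa=0$ in cases (i) and (ii), and with a positive rational $\kappa$ in case (iii).
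\end{corollary}

\begin{corollary}[Contractive Drift]\label{cor:contractive}
Let Assumptions~\ref{as:noise}--\ref{as:ell} and {\rm(N2)} hold, let $r=\dist(0,I^c)$, and suppose that $a(x)\cdot x<0$ for $0<|x|<r$. Then $b_k=r/k$. Suppose also that only finitely many unit vectors $e$ satisfy $re\in\partial I$, and that near each such point $I$ is the region below a $C^2$ graph
\[
x\cdot e=r-\tfrac12\,x^\perp\cdot\mathsf K_e\,x^\perp+o(|x^\perp|^2),\qquad \mathrm{Id}-r\mathsf K_e\text{ positive definite},
\]
where $x^\perp$ is the component orthogonal to $e$. Let $b=r/k$ with $km>1$. Then Condition~\ref{cond:V} holds, with
\[
\kappa=\frac{k(m+1)}2-1,\qquad V(\delta)\sim\frac{\delta^\kappa}{\Gamma(\kappa+1)}\sum_ew_e,
\]
\[
w_e=\frac{(2\pi b)^{k(m-1)/2}\,(b/\alpha)^k\prod_{j=0}^{k-1}q(jbe,be)}{\sqrt{\det(\mathrm{Id}-r\mathsf K_e)}\ \prod_{j=1}^{k-1}|a(jbe)\cdot e|}.
\]
The measure $\varpi$ gives mass proportional to $w_e$ to the configuration $(be,\dots,be;0,\dots,0)$. For $m=1$ the hypotheses on $a$ and $\partial I$ are automatic, and the determinant is $1$.
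\end{corollary}

\begin{remark}
We do not determine the mean at a critical threshold when Assumption~\ref{as:hyp}, the regularity of the contact points, or Condition~\ref{cond:V} fails. Under {\rm(N1)}, Theorem~\ref{thm:law} still gives the exponential law there. Noise whose spectral measure lacks full support, such as noise with independent coordinates, is not covered.
\end{remark}

\subsubsection{General Framework: Loss of Memory}

Theorem~\ref{thm:law} rests on the following criterion, a version of the standard argument in \cite{Aldous,CGOV,FMNS}. It requires no knowledge of the exit rate. Consider any family of Markov chains indexed by $\eta$, with exit time $\tau$ from a measurable set $I$.

\begin{theorem}\label{thm:framework}
Suppose that there are a state $o\in I$ and integers $n=n_\eta\ge1$ such that $\P_o(\tau<\infty)=1$, $\P_o(\tau\le2n)\to0$, and
\begin{equation}\label{eq:memory}
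\sup_{x\in I}\big\|\P_x(X_n\in\cdot\,,\ \tau>n)-\P_x(\tau>n)\,\P_o(X_n\in\cdot)\big\|_{\rm TV}\to0.
\end{equation}
Then $n/\E_o\tau\to0$. Uniformly in $x\in I$, $t\ge0$ and measurable $B$,
\[
\P_x\big(\tau>n+t\,\E_o\tau,\ X_\tau\in B\big)=\P_x(\tau>n)\,e^{-t}\,\P_o(X_\tau\in B)+o(1).
\]
Moreover, $\sup_{x\in I}\P_x(\tau>t\,\E_o\tau)\le2^{-\lfloor t/2\rfloor}$ for all $t\ge0$ when $\eta$ is small.
\end{theorem}

\subsection{Examples}\label{sec:examples}

Let $m=d=1$, $\sigma\equiv1$, $a=-U'$ with $U\in C^2$, and $p_+=\mathbf S(\{1\})\in(0,1)$. Let $I=(-r',r)$, with $r'>r$, be the well between two non-degenerate maxima of $U$, and let $U''(0)>0$. At $b=r/k$ with $k\ge2$ we have $\kappa=k-1$. For $\alpha=1.2$, the value used in the simulations of \cite{WR}, the exponent is $1.4$ just above $b=r/2$ and $1.6$ just below. At $b=r/2$ it is $1.4+1/6$.

If instead $\E Z^2<\infty$, then $\sup_{t\ge0}\ell_t$ is distributed as $N_0/\sqrt{2U''(0)}+|N_1|/\sqrt{2|U''(r)|}$, with independent standard normal $N_0,N_1$. At $b=r/2$ we obtain
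\[
\frac1{\E_x\tau}\sim\frac{p_+^2\,b^{-2\alpha}}{U'(b)}\sqrt{\frac{\E Z^2}{4\pi}}\left(\sqrt{\frac1{|U''(r)|}}+\sqrt{\frac1{U''(0)}+\frac1{|U''(r)|}}\right)\eta^{3/2}\lambda^2.
\]
The curvatures at the minimum and at the barrier enter the prefactor, as they do for light tails.

The next result shows that Assumption~\ref{as:ell} and the density in (N2) cannot simply be dropped.

\begin{proposition}\label{prop:counter}
\begin{enumerate}[(a)]
\item There is a one-dimensional system satisfying the standing assumptions of \cite{WR}, {\rm(N1)} and {\rm(N2)}, with $\mathcal J^I_b=1$ and $C^I_b>0$, for which no deterministic multiple of $\tau$ converges under $\P_0$ to a law on $(0,\infty)$.
\item There are two planar systems with the same $a,\sigma,I,b$, both satisfying Assumptions~\ref{as:noise}--\ref{as:hyp} and {\rm(N1)}, whose noises have the same $\mathbf S$ and asymptotically equivalent $H$, but whose mean exit times have different polynomial orders.
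\end{enumerate}
\end{proposition}

\section{Proof of Theorem~\ref{thm:framework}}\label{sec:pf-framework}

Put $G(j,B)=\P_o(\tau>n+j,\ X_\tau\in B)$ and $G(j)=\P_o(\tau>n+j)$. All error terms below are uniform in $x,i,j,B$. The Markov property at time $n$, together with \eqref{eq:memory} applied to $x$ and to $o$, gives
\begin{equation}\label{eq:G}
\P_x(\tau>n+j,\ X_\tau\in B)=\P_x(\tau>n)\,G(j,B)+o(1).
\end{equation}
Integrating against $\P_o(X_i\in dx,\ \tau>i)$, we get
\begin{equation}\label{eq:mult}
G(i+j,B)=G(i)\,G(j,B)+o(1).
\end{equation}

Let $\beta=\min\{j:G(j)\le1/e\}<\infty$. Since $G(n)\to1$, \eqref{eq:mult} gives $G(kn)\to1$ for each $k$, so $n/\beta\to0$. It also gives $G(j+1)=G(j)+o(1)$, so $G(\beta)\to1/e$ and $G(\lfloor\beta/k\rfloor)^k\to1/e$ for each $k$. Hence $G(\lfloor t\beta\rfloor)\to e^{-t}$ for rational $t$, and by monotonicity uniformly in $t\ge0$. Taking $j=0$ in \eqref{eq:mult} yields
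\[
G(\lfloor t\beta\rfloor,B)=e^{-t}\,\P_o(X_\tau\in B)+o(1).
\]

By \eqref{eq:G}, $\sup_{x\in I}\P_x(\tau>n+\beta)\le1/2$ for small $\eta$. Therefore $\sup_{x\in I}\P_x(\tau>k(n+\beta))\le2^{-k}$. Thus $\tau/\beta$ is uniformly integrable and $\E_o\tau\sim\beta$. All assertions follow. \qed

\section{Proof of Theorem~\ref{thm:law}}\label{sec:pf-law}

\subsection{Technical Lemmas for Perturbed Paths}\label{sec:paths}

This subsection uses only Assumptions~\ref{as:noise}--\ref{as:attr}. A \emph{perturbed path} is a c\`adl\`ag function $X$ on an interval such that
\[
X(t')-X(t)=\int_t^{t'}a(X(u))\,du+W(t')-W(t)+\sum_{t<t_i\le t'}u_i.
\]
We call the finitely many $u_i\in\bar B_b$ its \emph{jumps} and the c\`adl\`ag function $W$ its \emph{noise}. Let $\omega(t)$ be the oscillation of $W$ on the part of $[t-1,t+1]$ where it is defined, and let $\omega^*=\sup_t\omega(t)$. If there is no jump in $(t,t+L]$, Gronwall's inequality gives
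\begin{equation}\label{eq:gronwall}
\sup_{u\le L}|X(t+u)-y_u(x)|\le C_L\Big(|X(t)-x|+\sup_{[t,t+L]}\omega\Big).
\end{equation}

\begin{lemma}\label{lem:stable}
\begin{enumerate}[(a)]
\item For every compact $K'\subset I$ and $r>0$ there is $r'>0$ with the following property. If $x\in K'$, $|X(t)-x|\le r'$ and $\omega^*\le r'$, then $|X(t+u)-y_u(x)|\le r$ for all $u\ge0$ before the next jump.
\item There are a compact $K\subset I$, a closed ball $A\subset K$ about $0$, and $\bar\omega,L_0>0$ with the following property. A perturbed path that starts in $A$, has $\omega^*\le2\bar\omega$, and has at most $J-1$ jumps stays in $K$. It lies in $A$ at the end of every jump-free interval of length $L_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By stability and compactness, $y_u\to0$ uniformly on compact subsets of $I$. Choose $r_1\le r/4$ so that $\bar B_{r_1}\subset I$ and orbits from $\bar B_{r_1}$ stay in $\bar B_{r/4}$. Choose $L$ so that $y_u(K'\cup\bar B_{r_1})\subset\bar B_{r_1/2}$ for $u\ge L$. Choose $r'$ so that the right side of \eqref{eq:gronwall} is at most $r_1/2$. This proves the claim for $u\le L$. By induction $X(t+jL)\in\bar B_{r_1}$ for $j\ge1$, so for $u\ge L$ both paths lie in $\bar B_{r/2}$.

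(b) Let $\mathcal R_0=\{0\}$ and $\mathcal R_k=\bigcup_{t\ge0}y_t(z(\Theta_k))$, so that $z(\Theta_{k+1})=\mathcal R_k+\bar B_b$. By induction and uniform attraction, $\mathcal R_0\subset\dots\subset\mathcal R_{J-1}$ are compact forward invariant subsets of $I$. Let $K\subset I$ be a compact neighborhood of $\mathcal R_{J-1}$. Applying (a) on each of the at most $J$ jump-free intervals shows that the path stays in $K$ if $A$ and $\bar\omega$ are small. The last assertion follows from (a) with $K'=K$, after decreasing $\bar\omega$.
\end{proof}

Fix a small $\epsilon\in(0,b)$. A step of the chain is \emph{small} if its increment has norm at most $\epsilon$, and \emph{big} otherwise. From any state, a step is big with probability $O(\eta\lambda)$. We regard $X(t)=X_{\lfloor t/\eta\rfloor}$ as a perturbed path whose jumps are the big steps. Put $D_n=\eta\sigma(X_{n-1})Z_n$ if step $n$ is small, and $D_n=0$ otherwise. Over an interval containing $k$ big steps, the increment of $W$ equals the sum of the $D_n$ up to an error $C(k+1)\eta$.

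The next lemma uses only the following property. Given the past and the type of step $n$, the variable $D_n$ is either $0$ or distributed as $\eta\sigma(X_{n-1})Z$ conditioned on the step being small. The lemma therefore also applies to the forced chains of Section~\ref{sec:clusters}.

\begin{lemma}\label{lem:noise}
For every $M\ge1$ there is $C_M$, independent of $\epsilon$, such that for all small $\eta$, all $y\ge s$, and any stretch of at most $4/\eta$ consecutive steps,
\begin{gather*}
\P\Big(\max_j\Big|\sum_{n\le j}D_n\one\{|D_n|\le y\}\Big|>C_My\Big)\le C_M(s/y)^M,\\
\P\big(\max_n|D_n|>y\big)\le C_M\,h(y)\,\one\{y<2\epsilon\}.
\end{gather*}
\end{lemma}

\begin{proof}
The second inequality is a union bound, since $|D_n|\le\epsilon+C\eta$. For the first, note that the event that the step is big or $|\eta\sigma Z|>y$ is contained in $\{\eta|Z|>cs\}$. By $\E Z=0$ and \eqref{eq:moments}, each summand has conditional mean at most $C\eta s$ in norm and conditional second moment at most $C\eta sy$. The means add up to at most $Cs\le Cy$.

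Freedman's inequality \cite[Theorem 1.6]{Freedman} implies that a martingale with increments bounded by $1$ and predictable variation at most $v$ reaches the level $M$ with probability at most $(ev/M)^M$. Apply it to each signed coordinate of the centered sum divided by $2y$, with $v=Cs/y$.
\end{proof}

We fix $M$ so large that $s^{M-1}=O(\eta\lambda^{J+1})$, and also $M>\kappa+3$ when Condition~\ref{cond:V} is in force. A piece of trajectory is \emph{calm} if the partial sums of the $D_n$ oscillate by at most $\bar\omega/2$ over every $3/\eta$ steps. If $\epsilon$ is small enough, Lemma~\ref{lem:noise} with $y=2\epsilon$ gives
\begin{equation}\label{eq:calm}
\P(\text{a given piece of $n$ steps is not calm})=O(ns^M).
\end{equation}
A calm piece with at most $J+1$ big steps has $\omega^*\le\bar\omega$. Lemma~\ref{lem:noise} and \eqref{eq:gronwall} also give the law of large numbers: on bounded time intervals $X(t)-y_t(x)\to0$ in $\P_x$-probability, uniformly in $t$ and $x$.

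\subsection{Proof of Theorem~\ref{thm:law} via Loss of Memory}

By (N1), on each fixed annulus the law of $\eta Z$ dominates $c\eta\lambda|w|^{-d-\alpha}dw$ for small $\eta$, with $c$ independent of the annulus. Integrate over the fibers of $\sigma(x)$. This gives $c>0$ such that, for each $\delta>0$, all small $\eta$ and all $x\in I$,
\begin{equation}\label{eq:minor}
\P_x(X_1-x\in du)\ge c\,\eta\lambda\,|u|^{-m-\alpha}\,du\qquad\text{on }\{\delta\le|u|<b\}.
\end{equation}
A bounded number of such steps in nearly the same direction leads out of $I$, so $\tau<\infty$ almost surely. Fix $\varrho>0$ and let $n=\lfloor\varrho/(\eta\lambda)\rfloor$.

\medskip\noindent
\textbf{Step 1: confinement.} The first $2n$ steps are small and calm outside an event of probability $C\varrho+o(1)$. By Lemma~\ref{lem:stable}(b),
\begin{equation}\label{eq:confine}
\sup_{x\in A}\P_x(X_j\notin K\text{ for some }j\le2n)\le C\varrho+o(1).
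\end{equation}
By the law of large numbers, from any compact $K'\subset I$ the chain reaches $A$ within $O(1/\eta)=o(n)$ steps, without leaving $I$, with probability tending to $1$.

\medskip\noindent
\textbf{Step 2: leaving the boundary layer.} Given a small $\delta$, choose a compact $K'\subset I$ such that the volume of $I\setminus K'$ is at most half that of $\{\delta\le|u|\le2\delta\}$. By \eqref{eq:minor}, each step from $I$ lands in $K'\cup I^c$ with probability at least $c\eta\lambda\delta^{-\alpha}$. This happens within $n/4$ steps except with probability $\exp(-c\varrho\delta^{-\alpha})$. Let $S$ be the hitting time of $A\cup I^c$. Since $\delta$ is arbitrary, Step 1 gives $\sup_{x\in I}\P_x(S>n/2)\to0$.

\medskip\noindent
\textbf{Step 3: coupling.} Run two copies of the chain, using a maximal coupling at each step. Given a small $\delta$, choose $L$ such that $y_t(K)\subset\bar B_{\delta/2}$ for $t\ge L$. If both copies start in $K$, then with probability $1-o(1)$ both lie in $\bar B_\delta$ during the time interval $[L,2L]$.

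By \eqref{eq:minor}, all one-step laws from $\bar B_\delta$ dominate $c\eta\lambda\delta^{-m-\alpha}$ times Lebesgue measure on $\{2\delta\le|y|\le3\delta\}$. The probability $\pi$ of merging by time $2L$ therefore satisfies $\pi\ge(1-o(1)-\pi)\,cL\lambda\delta^{-\alpha}$, so $\pi\ge cL\lambda\delta^{-\alpha}/2$. There are about $\varrho/(4L\lambda)$ periods of length $2L$ in $n/2$ steps. Hence the probability that both copies stay in $K$ for $n/2$ steps without merging is at most $\exp(-c\varrho\delta^{-\alpha})$. As $\delta$ is arbitrary, it tends to $0$.

Now run a copy from $0$ for $j\le n/2$ steps, and then couple it with a copy started at $y\in A$. With \eqref{eq:confine} we obtain, uniformly in $j$ and $y$,
\[
\big\|\P_y(X_{n-j}\in\cdot\,,\ \tau>n-j)-\P_0(X_n\in\cdot)\big\|_{\rm TV}\le C\varrho+o(1).
\]

\medskip\noindent
\textbf{Conclusion.} By Steps 2 and 3 and the strong Markov property at $S$, the measure $\P_x(X_n\in\cdot\,,\tau>n)$ is within $C\varrho+o(1)$ of a multiple of $\P_0(X_n\in\cdot)$, uniformly in $x\in I$. Comparing total masses, we see that the supremum in \eqref{eq:memory} is at most $C\varrho+o(1)$. Let $\varrho=\varrho_\eta\to0$ sufficiently slowly. Then Theorem~\ref{thm:framework} applies with $o=0$. By Step 1, $\P_x(\tau\le2n)\to0$ uniformly on compact subsets of $I$. This proves the limit law, and the tail bound in Theorem~\ref{thm:framework} gives the moments. \qed

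\section{Proof of Theorem~\ref{thm:rate}}\label{sec:pf-rate}

We first reduce the theorem to integrals over clusters of $J$ or $J+1$ big steps. We then find the probability that a nearly optimal cluster leads to an exit, and finally integrate over clusters.

\subsection{Proof of Lemma~\ref{lem:thresholds}}\label{sec:geometry}

The sets $z(\Theta_k)$ increase with $b$ and $k$. Put $b_k=\inf\{b:J\le k\}\le\dist(0,I^c)/k$. Lemma~\ref{lem:stable}(a), with all jumps counted as noise, gives $b_k>0$. If $J>k$ at $b$, then $J>k$ at slightly larger thresholds, by Lemma~\ref{lem:stable}(b) with the excess of each jump counted as noise. Hence $J\le k$ if and only if $b\ge b_k$.

Multiplying all jumps by a factor slightly below $1$ moves the endpoint only slightly. This shows that $z(\Theta_k)\subset\bar I$ at $b=b_k$. Restoring the endpoint with one more small jump shows that $b_{k+1}<b_k$. Every point of $I^c$ is a limit of points outside $\bar I$. Hence the open set $\{z\notin\bar I\}$ is non-empty in $\Theta_J$ if $b>b_J$, and in $\Theta_{J+1}$ if $b=b_J$. Since $\mu_k$ has full support, (a) and (b) follow.

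For (c) we show that $\CC{k}$ is absolutely continuous. Let $m=1$. The position $z'$ after jump $k-1$ lies in $I$ almost everywhere, and by induction on $k$ it is non-zero almost everywhere. So $z=y_{g_{k-1}}(z')+u_k$ has non-zero derivative in $g_{k-1}$, which suffices.

Let $m\ge2$, and fix all variables except $u_{k-1}$ and $u_k$. Each of these ranges over a ball or a sphere. The flow maps are bi-Lipschitz, so the differential of $z$ in $u_{k-1}$ has rank at least $m-1$ almost everywhere. For almost every $u_k$, its range and the tangent space at $u_k$ together span $\R^m$. By the coarea formula, preimages of null sets are null. \qed

\subsection{Reduction to Clusters}\label{sec:clusters}

\begin{lemma}\label{lem:labels}
A big step from $x$ can be generated in two stages. First a \emph{label} $u$ with $\epsilon<|u|\le b$ is drawn from a sub-probability law $(1+o(1))\,\eta\lambda\,q(x,u)\,\mathfrak m(du)$. Then an increment in $\bar B_b$ within $o(1)$ of $u$ is drawn, and it equals $u$ if $m\ge2$ or $|u|=b$. Both error terms are uniform in $x$ and $u$.
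\end{lemma}

\begin{proof}
Let $m\ge2$. By (N2), the density of $\eta Z$ divided by $\eta\lambda$ converges to that of $\nu$, uniformly on annuli. By Potter's bounds it is at most $C_r|w|^{-d-1}$ on $\{|w|\ge r\}$. We may thus integrate over the fibers of $\sigma(x)$, shift by $\eta a(x)$, and integrate along rays outside $\bar B_b$. This gives the stated law for the increment itself.

Let $m=1$. Half-spaces away from the origin are $\nu$-continuity sets. So the probability that the increment equals $b$, equals $-b$, or lies in a fixed subinterval of $\{\epsilon<|u|<b\}$ is asymptotic to the corresponding mass of $\eta\lambda q(x,\cdot)\mathfrak m$, uniformly in $x$. Partition $\{\epsilon<|u|<b\}$ into intervals whose length tends to $0$ sufficiently slowly. If the increment falls in one of them, draw the label from $q(x,\cdot)\mathfrak m$ conditioned on that interval. Disintegrating the joint law with respect to the label proves the lemma.
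\end{proof}

Let $N=\lceil\eta^{-1}\log^2\eta\rceil$ and $T=N\eta$. Take $\theta\in\Theta_k$ with all $|u_i|>\epsilon$, and round each gap $g$ up to $\eta(\lfloor g/\eta\rfloor+1)$. The \emph{forced chain} $\P^\theta_x$ starts at $x$ and makes $N$ small steps. It then makes $k$ big steps with labels $u_1,\dots,u_k$, separated by the rounded gaps, and ends with $N$ small steps. Every step other than these $k$ is drawn from the transition law conditioned to be small. We set the clock so that the last big step occurs at time $0$.

Let $\hat\theta$ be the configuration of realized increments and rounded gaps. Let $\hat\Lambda$ be the product of the factors $q(\cdot,u_i)$ at the realized starting points of the big steps, and let $\mathsf t$ be the exit time on this clock. The forced chain \emph{escapes} if it is calm and either leaves $I$ or ends outside $A$. We call $\theta$ \emph{exact} if $m\ge2$ or all $|u_i|=b$; in that case $|\hat\theta-\theta|\le C\eta$.

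Fix a bounded continuous $f\ge0$, and define
\begin{align*}
\Psi^+(\theta)&=\E^\theta_x[\hat\Lambda;\ \text{escape}],&
\Sigma^+_k&=\sup_{x\in A}\int_{\Theta_k}\one\{\text{all }|u_i|>\epsilon,\ g_i<3T\}\,\Psi^+\,d\theta,\\
\Psi^-(\theta)&=\E^\theta_x[\hat\Lambda f(X(\mathsf t));\ 0\le\mathsf t\le T],&
\Sigma^-_k&=\inf_{x\in A}\int_{\Theta_k}\one\{\text{all }|u_i|>\epsilon,\ g_i<T\}\,\Psi^-\,d\theta.
\end{align*}
Put $\gamma^\pm=\eta\lambda^J(\Sigma^\pm_J+\lambda\Sigma^\pm_{J+1})$. All estimates of $\Psi^\pm$ below hold for an arbitrary choice of $x=x_\eta\in A$.

\begin{proposition}\label{prop:cluster}
Uniformly in $x\in A$ and $n\ge N$,
\begin{align}
\P_x(\tau\le n\text{ or }X_n\notin A)&\le(1+o(1))\,n\gamma^++o(n\eta\lambda^{J+1})+O(T\lambda),\label{eq:upper}\\
\E_x[f(X_\tau);\,\tau\le n]&\ge(1-o(1))\,\gamma^-\sum_{j=0}^{n-(J+3)N}\P_x(\tau>j,\ X_j\in A).\label{eq:lower}
\end{align}
\end{proposition}

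\begin{proof}
Fix a pattern of $O(N)$ steps of which $k$ are big. The probabilities of being small contribute a factor $1-O(T\lambda)$. By Lemma~\ref{lem:labels}, the law of the chain restricted to this pattern is $(1+o(1))(\eta\lambda)^k\hat\Lambda$ times the forced law, integrated over the labels. Summing over the gaps turns $(\eta\lambda)^k$ into $\eta\lambda^k$ times the integral over the gaps.

For \eqref{eq:upper}, split the big steps into \emph{clusters}, the maximal groups in which consecutive big steps are at most $3N$ steps apart. We discard three events:
\begin{itemize}
\item a big step occurs among the first or the last $3N$ steps, with probability $O(T\lambda)$;
\item some cluster has more than $J+1$ steps, with probability $O(n\eta\lambda(T\lambda)^{J+1})$;
\item the trajectory is not calm, with probability $O(ns^M)$.
\end{itemize}
Suppose that the chain has not left $I$ and is in $A$, either at time $0$ or $N$ steps after a cluster. By Lemma~\ref{lem:stable}(b), it stays in $K$ until the next cluster and is in $A$ at the time $N+1$ steps before that cluster. If there is no further cluster, it is in $A$ at time $n$. If the next cluster has fewer than $J$ steps, the chain stays in $K$ and is again in $A$ at the time $N$ steps after it. So the event in \eqref{eq:upper} requires a cluster of $J$ or $J+1$ steps that is approached from $A$ and escapes. A union bound over its starting time gives \eqref{eq:upper}.

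For \eqref{eq:lower}, consider the following event for $k\in\{J,J+1\}$. We have $\tau>j$ and $X_j\in A$. The next $N$ steps are small, and they are followed immediately by a run of $k$ big steps, consecutive ones at most $N$ steps apart, and then by $N$ small steps. The exit occurs at the last big step or during the final small steps. On this event, $j+N+1$ is the last big step up to time $\tau$ that is preceded by $N$ small steps. The events are therefore disjoint in $(j,k)$, and summing over them proves \eqref{eq:lower}.
\end{proof}

We write $o_*(1)$ for a quantity that tends to $0$ when first $\eta\downarrow0$ and then $\epsilon\downarrow0$.

\begin{lemma}\label{lem:reduction}
The conclusions of Theorem~\ref{thm:rate} hold if $c\eta\lambda^{J+1}\le\gamma\le C\eta\lambda$ and, for every bounded continuous $f\ge0$,
\begin{equation}\label{eq:goal}
\gamma^+\le\gamma+o_*(1)\gamma,\qquad \gamma^-\ge\mathbf M_\eta(f)-o_*(1)\gamma.
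\end{equation}
\end{lemma}

\begin{proof}
Let $n=\lceil\sqrt{T\lambda}/\gamma\rceil$, which does not depend on $\epsilon$. Then $T\lambda\ll n\gamma\ll1$ and $N\ll n$. By \eqref{eq:upper}, the summands in \eqref{eq:lower} with $j\ge N$ tend to $1$ uniformly. Apply \eqref{eq:lower} to $f$ and to $\sup f-f$, and compare with \eqref{eq:upper}. Uniformly in $x\in A$, we get
\[
\E_x[f(X_\tau);\,\tau\le n]=n\mathbf M_\eta(f)+o(n\gamma),\qquad \P_x(\tau>n,\ X_n\notin A)=o(n\gamma).
\]
Cut time into blocks of $n$ steps. The chain survives $i$ blocks and ends each of them in $A$ with probability $(1-(1+o(1))n\gamma)^i$. Hence the probability that some block ends outside $A$ before the exit is $o(1)$. Summing over the block in which the exit occurs,
\begin{align*}
\E_x[f(X_\tau);\,\gamma\tau>t]&=\sum_{i\ge t/(n\gamma)}\big(1-(1+o(1))n\gamma\big)^i\big(n\mathbf M_\eta(f)+o(n\gamma)\big)+o(1)\\
&=e^{-t}\,\mathbf M_\eta(f)/\gamma+o(1).
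\end{align*}
The law of large numbers extends this to $x$ in any compact subset of $I$.

For each $x\in\bar I$, the set $\{y\in I:0<|y-x|<b\}$ contains a closed ball. By compactness and Lemma~\ref{lem:labels}, there is a compact $K'\subset I$ that is hit in one step from any point of $I$ with probability at least $c\eta\lambda$. Since $\gamma\le C\eta\lambda$, it follows that $\inf_{x\in I}\P_x(\gamma\tau\le C)\ge c$. Thus $\gamma\tau$ has uniformly exponential tails, and its moments converge.
\end{proof}

We record two observations. First, take $\epsilon<\bar\omega/2$ and define the compact set
\[
\core=\{\theta\in\Theta_J:\ \text{all }|u_i|\ge\bar\omega/2,\ \text{all }g_i\le L_0\}.
\]
If $\theta\in\Theta_J\setminus\core$, then escape is impossible and $z(\theta)\in K$. Indeed, by Lemma~\ref{lem:stable}(b), a jump of size at most $\bar\omega$ can be counted as noise, and during a gap longer than $L_0$ the path returns to $A$. In particular $V(\delta_0)<\infty$ for $\delta_0<\dist(K,I^c)$. On $\core$, the weights $\Lambda$ and $\hat\Lambda$ lie between positive constants that do not depend on $\epsilon$.

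Second, Lemma~\ref{lem:noise} and the bound $h(y)\le Cs/y$ for $y\ge s$ give
\begin{equation}\label{eq:omega}
\P^\theta_x(\omega^*>\sqrt s)\le CT\sqrt s.
\end{equation}
Fix $\theta$ such that $\xi^\theta$ stays in $I$ before its last jump. By \eqref{eq:omega} and Lemma~\ref{lem:stable}(a), $\hat\Lambda\to\Lambda(\theta)$ and $X(0)\to z(\theta)$ in probability, and
\begin{equation}\label{eq:pointwise}
\Psi^+\to0\ \text{ if }z(\theta)\in I,\qquad
\Psi^+\to\Lambda\ \text{ and }\ \Psi^-\to\Lambda f(z)\ \text{ if }z(\theta)\notin\bar I.
\end{equation}

\subsection{Technical Lemmas for Nearly Optimal Clusters}

In this subsection Assumption~\ref{as:hyp} is in force. We fix a sufficiently small $c_0\in(0,c_1/2)$, and we decrease $\bar\omega$ once and for all so that the next lemma holds.

\begin{lemma}\label{lem:hyp}
Let $X$ be a perturbed path with $\omega^*\le\bar\omega$ and no jump in $(t,t']$.
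\begin{enumerate}[(a)]
\item If $X$ stays in $K$ on $[t,t']$, then
\[
|X(t')|\le Ce^{-2c_0(t'-t)}+C\sup_{t\le u\le t'}e^{-2c_0(t'-u)}\omega(u).
\]
\item For a suitable $C$, the path stays in $I$ on $[t,t']$ and $X(t')\in A$ whenever
\[
\rho(X(t))>Ce^{-2c_0(t'-t)}+C\sup_{t\le u\le t'}e^{-2c_0(u-t)}\omega(u).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $L$ such that $|y_L(x)|\le|x|/2$ on $K$ and $c_1e^{c_1L}\ge3$. The first property is possible by linear stability and uniform attraction. Take $c_0$ with $e^{2c_0L}<2$. Part (a) follows by iterating \eqref{eq:gronwall} over periods of length $L$.

For (b), put $r_j=\min\{c_1/2,\,2^j\rho(X(t))\}$. If $\bar\omega$ is small and $C$ is large, the error \eqref{eq:gronwall} over the period starting at $t+jL$ is less than $c_1r_j$. Suppose that $\rho(X(t+jL))\ge r_j$. By \eqref{eq:repel}, the orbit of this point keeps a distance $c_1r_j$ from $I^c$, so $X$ stays in $I$ during the period. At its end, $\rho(X)\ge\min\{c_1,3r_j\}-c_1r_j\ge r_{j+1}$.

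After at most $\lceil\log_2^+(1/\rho(X(t)))\rceil$ periods, the path is therefore in the compact set $\{\rho\ge c_1/2\}$. By Lemma~\ref{lem:stable}(a), it then stays in $I$ and lies in $A$ from a bounded time onwards. The hypothesis $\rho(X(t))>C2^{-(t'-t)/L}$, with $C$ large, leaves enough time for this.
\end{proof}

Put $\|W\|=\sup_te^{-c_0|t|}\omega(t)$. Consider a perturbed path with $\omega^*\le\bar\omega$ whose jumps form a configuration $\hat\theta\in\Theta_J$, with the last jump at time $0$. Suppose that it starts in $A$ at least $T_1\ge L_0$ before the first jump and runs for at least $T_1$ after the last. If it leaves $I$ or ends outside $A$, then
\begin{equation}\label{eq:necessary}
\hat\theta\in\core\qquad\text{and}\qquad\Delta(\hat\theta)\le C\big(\|W\|+e^{-2c_0T_1}\big).
\end{equation}
The first statement was shown above. For the second, Lemma~\ref{lem:hyp}(a) and Gronwall's inequality bound $|X(0)-z(\hat\theta)|$ by the right side, and Lemma~\ref{lem:hyp}(b) bounds $\rho(X(0))$ in the same way.

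Lemma~\ref{lem:noise} and a union bound over unit intervals give, for $\delta\ge s$,
\begin{equation}\label{eq:Wtail}
\P^\theta_x(\|W\|>\delta)\le Ch(\delta)\one\{\delta\le C\epsilon\}+C(s/\delta)^M.
\end{equation}
Since $e^{-2c_0T}\le\eta=o(s)$, we conclude that for exact $\theta\in\core$,
\begin{equation}\label{eq:dom}
\Psi^+(\theta)\le C\,\Pi(\Delta(\theta)),\qquad
\Pi(\delta)=\begin{cases}1,&\delta\le s,\\ h(\delta)\one\{\delta\le C\epsilon\}+(s/\delta)^M,&\delta>s.\end{cases}
\end{equation}
The constants here do not depend on $\epsilon$.

Now fix $\theta\in\Theta_J$ such that $z=z(\theta)$ is a regular boundary point. Let $\Phi(t,u)$ be the fundamental matrix of $Da(\xi_t)$, so that $p_t=\Phi(0,t)^\top\mathsf n$. We claim that
\begin{equation}\label{eq:pdecay}
|p_t|+|\dot p_t|\le Ce^{-2c_0|t|}\qquad(t\le t_*).
\end{equation}
For $t\le0$ this follows from the assumption on $Da(0)$. If $t_*=\infty$ and $t>0$, then $y_t$ maps $I$ near $z$ onto $I$ near $\xi_t$, and $p_t$ is an outer normal at $\xi_t$. Hence $\rho(y_t(z-\delta\mathsf n))\sim\delta/|p_t|$ as $\delta\downarrow0$, and \eqref{eq:repel} gives $1/|p_t|\ge c_1e^{c_1t}$.

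For a forced chain put $\ell^W_t=\int_{u\le t}p_u\cdot dW(u)$. By \eqref{eq:pdecay} and integration by parts on unit intervals, for $t\le t_*$ the times $|u|\ge L$ contribute at most $Ce^{-c_0L}\|W\|$ to this integral.

\begin{lemma}[Linearization]\label{lem:linear}
Let $\varepsilon\in(0,1)$ and $L_1<\infty$. There is $r>0$ such that the following holds for $\eta<r$ and every exact $\theta'$ with $|\theta'-\theta|<r$ and $z(\theta')\in\bar I$. Suppose that the forced chain for $\theta'$ is calm and $\|W\|\le r$. Put
\[
\mathcal E=\varepsilon(\|W\|+s)+C_2\osc_{[0,\varepsilon]}W,
\]
where $C_2$ is a large constant independent of $\varepsilon$.
\begin{enumerate}[(a)]
\item For $0\le t\le L_1\wedge t_*$, we have $X(t)\notin I$ if $\ell^W_t>\Delta(\theta')+\mathcal E$, and $X(t)\in I$ if $\ell^W_t<\Delta(\theta')-\mathcal E$.
\item If $\ell^W_t<\Delta(\theta')-\mathcal E$ for all $0\le t\le T\wedge t_*$, then the chain does not escape.
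\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stable}(b) there is no exit before time $0$. Let $L>L_1+JL_0+1$ be large. In this proof $o(1)$ refers to $r\downarrow0$ with $L$ fixed.

By Lemma~\ref{lem:hyp}(a), $|X(-L)|\le Ce^{c_0L}\|W\|+\eta$. The path $X$ and the path of the realized configuration $\hat\theta'$ make the same jumps. By Gronwall's inequality, their difference $Y$ is at most $C_L(\|W\|+\eta)$ on $[-L,L]$. It satisfies $dY=A_tY\,dt+dW$, where $A_t$ is an average of $Da$ over the segment between the two paths. Since $a$ is $C^1$, we have $\int_{-L}^L|A_t-Da(\xi_t)|\,dt=o(1)$. Variation of constants gives
\[
Y(t)=\Phi(t,-L)X(-L)+\int_{(-L,t]}\Phi(t,u)\,dW(u)+o(1)(\|W\|+\eta).
\]
For $0\le t\le L\wedge t_*$ we pull back to time $0$:
\[
y_{-t}(X(t))=z(\hat\theta')+\Phi(0,t)Y(t)+o(1)|Y(t)|.
\]
The function $\rho$ is Lipschitz, and its almost everywhere defined gradient tends to $-\mathsf n$ at $z$ because the boundary is $C^1$. Thus $\rho(x')-\rho(x)=-\mathsf n\cdot(x'-x)+o(|x'-x|)$ as $x,x'\to z$. Also $\rho(z(\hat\theta'))=\Delta(\theta')+O(\eta)$. With \eqref{eq:pdecay}, we obtain
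\begin{equation}\label{eq:pullback}
\big|\rho\big(y_{-t}(X(t))\big)-\Delta(\theta')+\ell^W_t\big|\le\big(Ce^{-c_0L}+o(1)\big)(\|W\|+s)\le\tfrac\varepsilon2(\|W\|+s)
\end{equation}
for $L$ large and $r$ small. By regularity of $z$, $X(t)\in I$ if and only if $y_{-t}(X(t))\in I$. This proves (a), in fact up to time $L\wedge t_*$.

For (b), let first $t_*=\infty$. There is no exit up to time $L$. By \eqref{eq:pullback} and \eqref{eq:repel},
\[
\rho(X(L))\ge c_1\min\big\{1,\ \tfrac\varepsilon2e^{c_1L}(\|W\|+s)\big\}.
\]
As $c_1>c_0$, this exceeds $Ce^{c_0L}\|W\|+\eta$ if $L$ is large and then $r$ is small. Lemma~\ref{lem:hyp}(b) on $[L,T]$ excludes escape.

Now let $t_*=0$. By \eqref{eq:pullback}, $\rho(X(0))>C_2\osc_{[0,\varepsilon]}W$. So \eqref{eq:repel} and Gronwall's inequality exclude an exit during $[0,\varepsilon]$. Moreover $X(\varepsilon)=y_\varepsilon(z)+o(1)$ and $y_\varepsilon(z)\in I$. Lemma~\ref{lem:hyp}(b) on $[\varepsilon,T]$ completes the proof.
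\end{proof}

\begin{lemma}\label{lem:limit}
Let $\theta_\eta\to\theta$ be exact configurations with $z(\theta_\eta)\in\bar I$. Write $\Delta=\Delta(\theta_\eta)$, $\Psi^\pm=\Psi^\pm(\theta_\eta)$ and $\Lambda=\Lambda(\theta)$.
\begin{enumerate}[(a)]
\item If $\Delta/s\to v\in[0,\infty)$, then $\limsup\Psi^+\le\Lambda\mathbf F_{\theta,v}(1)$ and $\liminf\Psi^-\ge\Lambda\mathbf F_{\theta,v}(f)$.
\item If $\Delta/s\to\infty$, then
\begin{align*}
\Psi^+&\le\big(\Lambda\mathbf R_\theta(1)+o(1)\big)h(\Delta)+(s/\Delta)^{M-1},\\
\Psi^-&\ge\big(\Lambda\mathbf R_\theta(f)-o(1)\big)h(\Delta)-(s/\Delta)^{M-1}.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
On calm trajectories with $\|W\|\to0$ we have $\hat\Lambda\to\Lambda$ and $X(t)\to\xi_t$. The latter holds at all continuity times of $\xi$ and locally uniformly on $[0,\infty)$. By \eqref{eq:Wtail}, $\|W\|/s$ is tight.

(a) Outside an event of probability $O(T\lambda)$, the small steps can be realized as $D_n=\eta\sigma(X_{n-1})Z_n$ with unconditioned i.i.d.\ $Z_n$. Split $\eta Z_n/s$ at level $1$ and center both parts. By \eqref{eq:moments} and Doob's inequality, for bounded predictable vectors $\chi_n$,
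\begin{equation}\label{eq:doob}
\E\max_j\Big|\sum_{n\le j}\chi_n\cdot\frac{\eta Z_n}s\Big|\le C\Big(\eta\sum_n\E|\chi_n|^2\Big)^{1/2}+C\eta\sum_n\E|\chi_n|.
\end{equation}
On a bounded time interval we may therefore replace the integrand $\sigma(X(t-))^\top p_t$ by a deterministic step function close to $\sigma(\xi_t)^\top p_t$. The functional central limit theorem, with the bound on the contribution of $|u|\ge L$, then gives
\[
\sup_{0\le u\le t\wedge T}\ell^W_u/s\ \Rightarrow\ \sup_{0\le u\le t}\ell_u\qquad\text{for every }t\in[0,t_*].
\]
The limit has no atoms, since $\ell_0$ is a non-degenerate stable or normal variable independent of the later increments. By \eqref{eq:doob}, $\mathcal E/s\to0$ in probability as $\eta\downarrow0$ and then $\varepsilon\downarrow0$. Lemma~\ref{lem:linear} now gives $\P(0\le\mathsf t\le t)\to\P(\varsigma_v\le t)$ for finite $t\le t_*$, and $\limsup\P(\text{escape})\le\P(\varsigma_v<\infty)$. This proves (a).

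(b) Note that $\Delta\to0$, so $\lambda\ll h(\Delta)\ll1$. Fix a small $\varepsilon'$, a large $R$, and $\varepsilon<\varepsilon'/R$. Call a small step at time $t$ \emph{medium} if its noise $D$ satisfies $|D|>c\varepsilon'e^{c_0|\lfloor t\rfloor|}\Delta$, where $c$ is a small constant. Given the past, this has probability at most $C_{\varepsilon'}\eta h(\Delta)e^{-c_0|t|}$. Let $W'$ be $W$ with the medium steps removed. We discard the following events:
\begin{itemize}
\item $\|W'\|>\varepsilon'\Delta$, with probability $O((s/\Delta)^M)$ by Lemma~\ref{lem:noise};
\item $\|W\|>R\Delta$, with probability at most $Ch(\Delta)/R+O((s/\Delta)^M)$ by \eqref{eq:Wtail};
\item a medium step occurs in $[0,\varepsilon]$, with probability at most $C_{\varepsilon'}\varepsilon h(\Delta)$;
\item there are two medium steps, or the trajectory is not calm, with probability $o(h(\Delta))$.
\end{itemize}
On the remaining event $\mathcal E\le C\varepsilon'\Delta$. If there is no medium step, then $|\ell^W_t|\le C\varepsilon'\Delta$ for $t\le t_*$. If there is one, at time $t'$ and with noise $D$, then
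\[
\big|\ell^W_t-\one\{t\ge t'\}\,p_{t'}\cdot D\big|\le C\varepsilon'\Delta\qquad(t\le t_*).
\]
By Lemma~\ref{lem:linear}, escape requires a step at some time $t'\le t_*$ with $p_{t'}\cdot D>(1-C\varepsilon')\Delta$. Conversely, a step at a time $t'\le L_1\wedge t_*$ with $p_{t'}\cdot D>(1+C\varepsilon')\Delta$ is medium and forces $\mathsf t=t'\vee0$.

By Assumption~\ref{as:noise}, for $w>0$ and almost every $t'$, the step at time $\eta\lceil t'/\eta\rceil$ satisfies
\[
\P(p_{t'}\cdot D>w\Delta)=\eta h(\Delta)\Big(w^{-\alpha}\int\big(p_{t'}\cdot\sigma(\xi_{t'})e\big)_+^\alpha\,\mathbf S(de)+o(1)\Big).
\]
Here the conditioning on a small step costs only $O(\eta\lambda)$. Sum over the steps by dominated convergence. Finally let $\varepsilon\downarrow0$, then $R,L_1\to\infty$, and then $\varepsilon'\downarrow0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate} via Clusters}

We verify the hypotheses of Lemma~\ref{lem:reduction}.

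\medskip\noindent
\textbf{Proof of Cases (i) and (ii).} We have $\lambda\Sigma^+_{J+1}=O(\lambda T^J)\to0$. On $\core$ the functions $\Psi^\pm$ are bounded. We use \eqref{eq:pointwise} where $z(\theta)\notin\partial I$. In case (ii), almost every $\theta$ with $z(\theta)\in\partial I$ is exact, and there we use Lemma~\ref{lem:limit}(a) with $v=0$. Fatou's lemma gives \eqref{eq:goal}. Since $\mathbf F_{\theta,0}(1)\ge\P(\ell_0>0)>0$, the rate $\gamma$ is a positive constant times $\eta\lambda^J$ in both cases.

\medskip\noindent
\textbf{Proof of Case (iii).} Put $\Xi=V(s)+Q+\lambda$.

\smallskip\noindent
\emph{Step 1: orders of magnitude.} Split the integrals below into dyadic intervals and apply Potter's bounds. For fixed $R\ge1$ and small $\eta$,
\begin{equation}\label{eq:potter}
\begin{gathered}
\int_{\core\cap\{\Delta>Rs\}}(s/\Delta)^{M-1}d\mu_J\le CV(s)/R,\\
\int_{(Rs,\delta_0]}h\,dV\le CR^{-c}\,V(s)\quad\text{if }\kappa<\alpha,\qquad
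\int_{(s,\delta]}h\,dV\le C\delta^c\lambda\quad\text{if }\kappa>\alpha,\ \delta\le\delta_0.
\end{gathered}
\end{equation}
In particular $\int_{\core}\Pi(\Delta)\,d\mu_J\le C\Xi$. We also have the following comparisons.
\begin{itemize}
\item If $\kappa<\alpha$, then $Q=O(V(s))$, and $T^J\lambda=o(V(s))$ by \eqref{eq:scales}.
\item If $\kappa>\alpha$, then $Q=O(\lambda)$. If moreover $\alpha<2$, then $V(s)=o(\lambda)$ by \eqref{eq:scales}.
\item If $\kappa=\alpha$, then $\lambda=o(Q)$ by Condition~\ref{cond:V} and Fatou's lemma. If moreover $\alpha<2$, then $V(s)=o(Q)$, because for each fixed $i$ the interval $(2^is,2^{i+1}s]$ contributes at least $(1-2^{-\alpha}-o(1))h(s)V(s)$ to $Q$.
\end{itemize}
The masses $\mathbf F(1)$, $\mathbf R(1)$ and $\CC{J+1}(I^c)$ are positive, and $\mathbf R(1)<\infty$ by \eqref{eq:pdecay}. We show below that the other two are finite whenever they occur in $\mathbf M_\eta$. It then follows that
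\begin{equation}\label{eq:order}
c\,\eta\lambda^J\Xi\le\gamma\le C\,\eta\lambda^J\Xi.
\end{equation}
This gives the bounds on $\gamma$ required in Lemma~\ref{lem:reduction}. It also shows that errors $o_*(1)\Xi$ in $\Sigma^\pm_J+\lambda\Sigma^\pm_{J+1}$ are harmless.

\smallskip\noindent
\emph{Step 2: configurations that are not exact.} These occur only for $m=1$. In that case the flow moves monotonically toward $0$, so $b=r/J$ with $r=\dist(0,I^c)$, and $V(0)=0$ forces $J\ge2$. Since $a\ne0$ on $I\setminus\{0\}$, on $\core$ the deficit is comparable to
\begin{equation}\label{eq:oned}
\min_{e=\pm1:\ re\in\partial I}\ \sum_i|u_i-be|+\sum_ig_i.
\end{equation}
Hence the non-exact configurations with $\Delta\le\delta$ have mass $O(\delta V(\delta))$, and removing them does not change $\varpi$.

Let $\theta^\sharp$ be $\theta$ with each $u_i$ replaced by $b\operatorname{sign}u_i$. On the event of escape, \eqref{eq:oned} gives $\Delta(\hat\theta)\ge c\Delta(\theta^\sharp)$ and $\Delta(\hat\theta)\ge c(b-|u_i|)-o(1)$. By \eqref{eq:necessary} and \eqref{eq:Wtail}, we get $\Psi^+(\theta)\le C\Pi(\Delta(\theta^\sharp))$, and $\Psi^+(\theta)=O(s^M)$ unless all $|u_i|\ge b-C\epsilon$. The non-exact configurations thus contribute at most $C\epsilon\,\Xi+O(s^M)$ to $\Sigma^+_J$. In Steps 3 and 4 we integrate over exact configurations only.

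\smallskip\noindent
\emph{Step 3: deficits of order $s$.} Fix $R$. By Condition~\ref{cond:V}, the image of $V(s)^{-1}\mu_J|_{\{\Delta\le Rs\}}$ under $\theta\mapsto(\theta,\Delta/s)$ converges weakly to $\varpi(d\theta)\,\kappa v^{\kappa-1}dv$ on $\core\times[0,R]$. The measure $\varpi$ is carried by $\{\Delta=0\}$. Lemma~\ref{lem:limit}(a) holds along every convergent sequence, so Fatou's lemma for weakly convergent measures gives
\[
\int_{\{\Delta\le Rs\}}\Psi^+d\theta\le\big(\mathbf F^R(1)+o(1)\big)V(s),\qquad
\int_{\{\Delta\le Rs\}}\Psi^-d\theta\ge\big(\mathbf F^R(f)-o(1)\big)V(s).
\]
Here $\mathbf F^R$ is defined like $\mathbf F$, with $v$ restricted to $[0,R]$.

Suppose that $\kappa<\alpha$ or $\alpha\ge2$. By \eqref{eq:potter}, and because $h(s)\to0$ when $\alpha\ge2$, the upper limit of $V(s)^{-1}\int_{\{\Delta\le Rs\}}\Pi(\Delta)\,d\mu_J$ is bounded independently of $R$. The lower bound with $f=1$, together with \eqref{eq:calm} and \eqref{eq:dom}, shows that $\mathbf F(1)<\infty$. We may thus let $R\to\infty$. In the remaining case $V(s)=o(\Xi)$, and this region is negligible.

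\smallskip\noindent
\emph{Step 4: larger deficits.} By \eqref{eq:dom} and \eqref{eq:potter}, the region $\{\Delta>Rs\}$ contributes to $\Sigma^+_J$ at most $CR^{-c}V(s)$ if $\kappa<\alpha$, and at most $CV(s)/R+C\epsilon^c\lambda$ if $\kappa>\alpha$. Both are negligible.

Let $\kappa=\alpha$. Let $R=R_\eta\to\infty$ and $\delta_\eta\to0$ so slowly that the conclusions of Step 3 remain valid and the intervals $(s,Rs]$ and $(\delta_\eta,\delta_0]$ contribute $o(\Xi)$ to $Q$. This is possible because $h(s)V(s)=o(\Xi)$ and $\lambda=o(\Xi)$. By \eqref{eq:dom}, the region $\{\Delta>\delta_\eta\}$ is negligible.

For continuous $\phi$ we have $\int_{\{\Delta\le y\}}\phi\,d\mu_J=(\varpi(\phi)+o(1))V(y)$ as $y\downarrow0$. Integrate by parts against the monotone function $h$, and use $h(y)V(y)\le C\int_{(y,2y]}h\,dV$ at $y=Rs$. This gives
\[
\int_{\{Rs<\Delta\le\delta_\eta\}}\phi\,h(\Delta)\,d\mu_J=\big(\varpi(\phi)+o(1)\big)\int_{(Rs,\delta_\eta]}h\,dV.
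\]
So the measures $h(\Delta)\mu_J$ on this region, once normalized, converge weakly to $\varpi$. Apply Lemma~\ref{lem:limit}(b) and Fatou's lemma, using \eqref{eq:dom} for the upper bound and \eqref{eq:potter} for the terms $(s/\Delta)^{M-1}$. The region contributes at most $Q\mathbf R(1)+o(\Xi)$ to $\Sigma^+_J$, and at least $Q\mathbf R(f)-o(\Xi)$ to $\Sigma^-_J$.

\smallskip\noindent
\emph{Step 5: clusters of $J+1$ steps.} If $\kappa<\alpha$, then $\lambda\Sigma^+_{J+1}=O(\lambda T^J)=o(\Xi)$. Let $\kappa\ge\alpha$. Suppose that some gap $g$ exceeds $L\ge4L_0$, and cut the trajectory at the middle of this gap. If the chain escapes, then one of the two parts starts in $A$ and leaves $I$ or ends outside $A$. By Lemma~\ref{lem:stable}(b), this part contains exactly $J$ jumps. Call their configuration $\theta'$. By \eqref{eq:necessary},
\[
\theta'\in\core,\qquad \Delta(\hat\theta')\le C\big(\omega^*+e^{-c_0g/2}\big).
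\]
The set of $\theta'\in\core$ for which $\Delta(\hat\theta')\le\delta$ is possible has measure at most $C(\delta+\eta)$. For $m\ge2$ this holds because $\kappa>1$, and for $m=1$ it follows from \eqref{eq:oned}. With \eqref{eq:omega}, the configurations with a gap longer than $L$ contribute to $\Sigma^+_{J+1}$ at most
\begin{equation}\label{eq:longgap}
C_\epsilon\int_L^{3T}\big(\sqrt s+e^{-c_0g/2}\big)dg+C_\epsilon T^{J+1}\sqrt s\le C_\epsilon e^{-c_0L/2}+o(1).
\end{equation}

For the other configurations, \eqref{eq:pointwise} applies almost everywhere, by $V(0)=0$ and Lemma~\ref{lem:thresholds}(c). Let $E_\epsilon=\{\theta\in\Theta_{J+1}:z(\theta)\notin I,\ \text{all }|u_i|>\epsilon\}$. Letting $L\to\infty$, we get
\[
\limsup\Sigma^+_{J+1}\le\mu_{J+1}(E_\epsilon),\qquad \liminf\Sigma^-_{J+1}\ge\int_{E_\epsilon}f(z)\,d\mu_{J+1}.
\]
The argument for \eqref{eq:longgap}, applied with $W=0$, shows that $\mu_{J+1}(E_\epsilon)<\infty$. If $\kappa=\alpha$, these clusters therefore contribute $O(\lambda)=o(\Xi)$.

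If $\kappa>\alpha$, we let $\epsilon\downarrow0$, and it remains to show that $\CC{J+1}(I^c)<\infty$. Consider a configuration that ends in $I^c$ and has a jump $u$ with $|u|\le\bar\omega$. Count this jump as noise, and let $t$ be its time relative to the last of the other $J$ jumps. By \eqref{eq:necessary} with $T_1\to\infty$, those $J$ jumps form a configuration in $\core$ with deficit at most $C|u|e^{-c_0|t|}$. Choose $\kappa'\in(\alpha,\kappa)$. The total mass of such configurations is at most
\[
C\int_{|u|\le\bar\omega}|u|^{-m-\alpha}\int_\R\big(|u|e^{-c_0|t|}\big)^{\kappa'}dt\ \mathfrak m(du)<\infty.
\]

Steps 2--5 prove \eqref{eq:goal}, and Lemma~\ref{lem:reduction} completes the proof. \qed

\section{Proofs of Corollaries~\ref{cor:all}, \ref{cor:contractive} and Proposition~\ref{prop:counter}}\label{sec:pf-cor}

\begin{proof}[Proof of Corollary~\ref{cor:contractive}]
The norm decreases strictly along the flow in $\{0<|x|<r\}$. So $z(\Theta_k)=\bar B_{kb}$ as long as $(k-1)b<r$, and $b_k=r/k$. At $b=r/k$ the deficit vanishes only at the configurations $(be,\dots,be;0,\dots,0)$. Near one of them, write $u_i=(b-\beta_i)\big(\sqrt{1-|v_i|^2}\,e+v_i\big)$ with $\beta_i\ge0$ and $v_i\perp e$. Taylor expansion gives
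\[
\Delta=\sum_i\beta_i+\sum_{j<k}|a(jbe)\cdot e|\,g_j+\frac b2\sum_i|v_i|^2-\frac{b^2}2\Big(\sum_iv_i\Big)\cdot\mathsf K_e\Big(\sum_iv_i\Big),
\]
up to an error $o(\sum\beta_i+\sum g_j+\sum|v_i|^2)$. The Hessian in $(v_1,\dots,v_k)$ acts as $b(\mathrm{Id}-r\mathsf K_e)$ on the diagonal and as $b\,\mathrm{Id}$ on its orthogonal complement. It is positive definite, with determinant $b^{k(m-1)}\det(\mathrm{Id}-r\mathsf K_e)$.

Rescale $g$ and $\beta$ by $\delta$, and $v$ by $\sqrt\delta$. The configurations with $\Delta\le\delta$ and all $\beta_i=0$ have mass asymptotic to $c_e\delta^\kappa$, where $\kappa=k-1+k(m-1)/2$. Those with some $\beta_i>0$ have mass $O(\delta^{\kappa+1})$. On the sphere, $\mathfrak m(du_i)\sim(b/\alpha)b^{m-1}dv_i$. The number $c_e\Gamma(\kappa+1)$ is the integral of $e^{-\Delta}$, with $\Delta$ and the density replaced by their leading terms. This is a product of exponential and Gaussian integrals, and it equals $w_e$.
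\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
As all boundary points are regular, $I$ is the interior of $\bar I$ and $\partial I$ is null. We only have to verify Condition~\ref{cond:V} when $V(0)=0$. For $m=1$ this is Corollary~\ref{cor:contractive}.

In the analytic case we use the following theorem of Comte, Lion and Rolin \cite{CLR}; see also \cite[Theorem 1.3]{CM}. If a bounded subanalytic set $E\subset\R\times\R^n$ has fibers $E_\delta$ of dimension at most $j$, then the $j$-dimensional volume of $E_\delta$ is a polynomial in globally subanalytic functions of $\delta$ and in logarithms of positive such functions. By Puiseux expansion, this volume either vanishes for small $\delta>0$ or is asymptotic to $c\delta^\kappa\log^l(1/\delta)$, with $\kappa$ rational and $l\ge0$ an integer.

The map $z$ is analytic on a neighborhood of $\core$, because the paths stay in $K\subset I$ before the last jump. So $\Delta$ is subanalytic on $\core$. For a box $B$, let $v_B(\delta)$ be the $d\theta$-measure of $B\cap\core\cap\{\Delta\le\delta\}$. Splitting according to which $u_i$ lie on the sphere writes $v_B$ as a positive combination of volumes of the above kind.

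Let $v$ be this function for a box containing $\core$. It is positive for $\delta>0$, since $\Delta$ has a zero. Each ratio $v_B/v\le1$ therefore converges as $\delta\downarrow0$. Approximating continuous functions by step functions, we see that the normalized restrictions of $d\theta$ to $\{\Delta\le\delta\}$ converge weakly. As $\Lambda$ is continuous and positive on $\core$, the same holds for $\mu_J$, and $V(\delta)\sim c\delta^\kappa\log^l(1/\delta)$. Here $\kappa>0$ because $V(0)=0$, and $\int_0^{\delta_0}\delta^{-\kappa}dV=\infty$ because $l\ge0$. This is Condition~\ref{cond:V}.

Finally, \eqref{eq:exponent} follows from \eqref{eq:scales} and \eqref{eq:order}, since $Q=\lambda\eta^{o(1)}$ when $\kappa=\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
(a) Let $I=(-1,1)$ and $b=1$, and let $Z$ have Student's law with three degrees of freedom. Let $a$ be odd, Lipschitz and negative on $(0,1)$, with $a(x)=-x$ on $[0,\frac14]$ and $a(x)=-(1-x)^{10}$ on $[\frac34,1]$. Let $\sigma$ be even and Lipschitz, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac34,1]$.

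Start at $0$, fix a small $\epsilon$, and let $S$ be the first $n$ with $\eta|Z_n|>\epsilon/2$. Then $\eta^3S$ is asymptotically exponential. By Lemmas~\ref{lem:stable}(a) and \ref{lem:noise}, with probability tending to $1$ the chain stays in $[-\frac14,\frac14]$ before time $S$. It then coincides with $Y_n=(1-\eta)Y_{n-1}+\eta Z_n$. Given $S>1$, the variable $Y_{S-1}$ is symmetric, almost surely non-zero, independent of $Z_S$, and has variance $O(\eta)$.

With probability bounded away from $0$, we have $S\le\eta^{-3}$ and $\eta|Z_S|>2$, so that $X_S=Y_{S-1}+\operatorname{sign}Z_S$. With conditional probability $1/2$ the two signs agree, and then $\tau=S\le\eta^{-3}$. Otherwise $0<1-|X_S|\le\eta^{1/3}$ with high probability. The chain then moves deterministically, by at most $\eta(2\eta^{1/3})^{10}$ per step, until its distance to the boundary exceeds $2\eta^{1/3}$. This takes at least $2^{-10}\eta^{-4}$ steps. Thus both $\P_0(\tau\le\eta^{-3})$ and $\P_0(\tau\ge2^{-10}\eta^{-4})$ are bounded away from $0$, which rules out a limit law on $(0,\infty)$.

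(b) Let $a(x)=-x$, $\sigma=\mathrm{Id}$, $I=\{x_1^2+x_2^2/4<1\}$ and $b=1$. Let $Z$ be an isotropic Student vector with three degrees of freedom. By Corollary~\ref{cor:contractive}, $\kappa=1/2$, and Theorem~\ref{thm:rate} gives $\E_0\tau\sim c\eta^{-13/4}$.

Let $Z'$ equal $2^{1/3}Z$ or $(Y,0)$ with probability $1/2$ each, where $Y$ has Student's law with $3.1$ degrees of freedom. Then $Z'$ has the same spectral measure as $Z$ and an equivalent tail, and it satisfies (N1). Drive the chain by $Z'$, from a point $x\in I$ with $x_1\ge0$, say. With probability at least $c$, the first noise is $(Y,0)$ with $Y\in[1,2]$, after which the first coordinate is at least $\eta$. With probability at least $c\eta^{3.1}$, the second noise is $(Y,0)$ with $\eta Y>2$. The second increment then has first coordinate $1-O(\eta^2)$, so the chain has left $I$ within two steps. Hence $\E_0\tau\le C\eta^{-3.1}$.
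\end{proof}

\end{document}
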